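\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\p}{\bm{p}}
\newcommand{\q}{\bm{q}}
\renewcommand{\k}{\bm{k}}
\newcommand{\ab}{a_{\rm B}}
\newcommand{\mb}{m_{\rm B}}
\newcommand{\gb}{g_{\rm B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{Energy of a Mobile Impurity in a Bose-Einstein Condensate to Second Order in the Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the energy of an impurity in a dilute Bose-Einstein condensate through second order in the boson density $n$, for any mass ratio and any ratio of the two scattering lengths. The complete $n^2$ term consists of a universal logarithm, a universal constant, and short-range contributions fixed by the three-body scattering hypervolume and the effective ranges. We obtain the logarithm in closed form and find that its accepted third order coefficient is incomplete: the full coefficient is $12.6$ times larger for equal masses, and it remains nonzero for an infinitely heavy impurity. The constant is reduced to convergent integrals. We evaluate it analytically for a heavy impurity and, using the known equation of state of the pure gas, for equal masses. The term of order $n^{5/2}\ln n$ is also determined.
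\end{abstract}
\maketitle

A foreign particle moving through a quantum fluid carries excitations of the fluid with it, and the resulting quasiparticle has been central to many-body physics since the work of Landau and Pekar~\cite{Landau}. When the fluid is an atomic Bose-Einstein condensate (BEC), the quasiparticle is called the Bose polaron. Its energy has been measured spectroscopically~\cite{Exp} and computed with Monte Carlo methods~\cite{Ardila}, and many approximate theories now exist~\cite{Reviews}. Exact limits are needed to judge them. For the condensate itself, the low-density expansion provides such a limit. It is known through the Lee-Huang-Yang term~\cite{LHY}, Wu's logarithm~\cite{Wu}, and the constant under this logarithm, which Braaten and Nieto calculated~\cite{BN} and Tan expressed through the three-body scattering hypervolume~\cite{Tan}.

The expansion for the polaron is less complete. Let $a$ and $\ab$ be the impurity-boson and boson-boson scattering lengths. The terms of order $n$ and $n^{3/2}$ are established~\cite{Novikov,CLB}. At order $n^2$, Christensen, Levinsen, and Bruun found a logarithm proportional to $a^3\ab$, treating the bath in Bogoliubov theory~\cite{CLB}. A logarithm proportional to $a^4$ appears in the Fr\"ohlich model~\cite{Novikov,Grusdt}, and Lampart and Triay derived it rigorously for $a\gg\ab$ in a box as large as the coherence length~\cite{LT}. Static impurities have been studied in Gross-Pitaevskii theory~\cite{Massignan} and with approximate quantum corrections~\cite{Static}. Wang and Tan defined the hypervolume for unequal masses and applied it to mixtures with vanishing scattering lengths~\cite{WT}. To our knowledge, the full $n^2$ term of the polaron energy has not been calculated.

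Here, we calculate this term, and thereby bring the polaron to the accuracy reached for the pure gas. We carry out a two-loop calculation for the impurity and the bath together, and match it to the scattering of two bosons and the impurity in vacuum. The result is Eq.~\eqref{main}. It corrects the logarithm of Ref.~\cite{CLB}, adds a logarithm proportional to $a^2\ab^2$, and fixes the constant that accompanies all of them. The derivation is a systematic effective field theory expansion in the sense of Ref.~\cite{BN}, without mathematically rigorous error bounds. Details are given in the Supplemental Material.

The impurity has mass $m$ and position $\bm X$, the bosons have mass $\mb$, and $\alpha=m/\mb$. The interactions are short ranged, $\ab>0$, the temperature is zero, and $\hbar=1$. At low density the system is described by
\begin{align}
H={}&\int\! d^dx\left[\frac{\nabla b^\dagger\!\cdot\!\nabla b}{2\mb}+\frac{\gb}{2}\rho^2\right]+\frac{\bm P^2}{2m}\nn\\
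&+g\rho(\bm X)+\frac{g_3}{2}\rho(\bm X)^2,
\label{H}
\end{align}
where $\rho=b^\dagger b$. We use dimensional regularization with $d\to3$, so that $\gb=4\pi\ab/\mb$ and $g=2\pi a/m_r$, with $m_r$ the reduced mass. Operators with gradients vanish for particles at rest, and a three-boson coupling affects the impurity only through the sound velocity. Both first contribute at order $n^{5/2}$. We define $\kappa=\sqrt{16\pi n\ab}=\sqrt2/\xi$, where $\xi$ is the coherence length.

\emph{Perturbation series.---}%
Each loop costs a factor $\kappa a$, $\kappa\ab$, or $\kappa a^2/\ab$, and is therefore of relative order $n^{1/2}$. We write the zero momentum energy as $E=E_1+E_{3/2}+E_2+\cdots$, where the index gives the power of $n$ and $E_1=gn$. In intermediate formulas we set $2\mb=1$ and $\beta=1/\alpha$.

We use the collective variables of Bogoliubov and Zubarev~\cite{BZ}, which have long been applied to impurities in helium~\cite{Feenberg,Panochko}. Their advantage is that every integral is infrared finite. In the frame of the impurity, the wave function is $e^F\Psi_{\rm B}$, where $\Psi_{\rm B}$ is the ground state of the bath and $F$ is a functional of the density. Through two loops it is sufficient to keep the linear and quadratic terms of $F$.

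The linear term has the kernel $h_k=-g/(\omega_k+\beta k^2)$. Here $\omega_k=k^2K_k$ is the Bogoliubov energy, $K_k=\sqrt{1+\kappa^2/k^2}$, and $S_k=1/K_k$ is the structure factor. With $\psi_k=S_kh_k$ and $\int_k=\int d^dk/(2\pi)^d$, one loop gives
\begin{equation}
E_{3/2}=gn\int_k\psi_k=E_1A(\alpha)\frac a\xi .
\label{E32}
\end{equation}
This is the known result, with $A(1)=8\sqrt2/3\pi$ and $A(\infty)=\sqrt2$~\cite{CLB}.

\emph{Two loops.---}%
The next order involves three momenta with $\p+\q+\k=0$. We define $x_k=K_k-1$, $s_k=1-S_k$, $\SSS=S_pS_qS_k$, and
\begin{gather}
\Sigma=p^2+q^2+k^2,\qquad W=\omega_p+\omega_q+\omega_k,\nn\\
N=\p\!\cdot\!\q\,x_px_q+\q\!\cdot\!\k\,x_qx_k+\k\!\cdot\!\p\,x_kx_p,\nn\\
M=\p\!\cdot\!\k\,x_p+\q\!\cdot\!\k\,x_q-k^2N/W,\nn\\
\tau=1-N/W,\qquad\Delta=\omega_p+\omega_q+\beta k^2 .
\end{gather}
The two-loop energy density of the bath is
\begin{equation}
\E_2=\frac1{24n}\int_{pq}\left[\Sigma\,s_ps_qs_k-\SSS\frac{N^2}{W}\right],
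\label{bath}
\end{equation}
which we regard as a functional of $K_k$. For the impurity we find $E_2=g_3n^2/2+X_a+X_b+X_c$, with
\begin{align}
X_a&=-2n\int_kh_k^2(2+\beta S_k)\frac{\delta\E_2}{\delta K_k},\label{Xa}\\
X_b&=-\frac n3\int_{pq}\Sigma\,(1+\beta\tau)\,\psi_p\psi_q\psi_k,\label{Xb}\\
X_c&=-\int_{pq}\frac{S_pS_q}{2\Delta}\left(h_kM-2\beta n\,\p\!\cdot\!\q\,h_ph_q\right)^2.\label{Xc}
\end{align}
The first term comes from the change of the structure factor beyond Bogoliubov theory. The second is the nonlinear response of the condensate, and the third describes the virtual emission of two phonons.

\emph{Three-body scattering.---}%
The sum of Eqs.~\eqref{Xa}--\eqref{Xc} diverges logarithmically. The divergence equals that of the three-body amplitude in vacuum for all $\alpha$ and $a/\ab$, and it is absorbed by $g_3$. We eliminate $g_3$ in favor of the boson-boson-impurity hypervolume $D$. This is read off from the zero energy three-body wave function, Eq.~\eqref{Ddef}, and is called $\widetilde D_{112}$ in Ref.~\cite{WT}. Through this matching, the impurity-boson and boson-boson effective ranges $r_e$ and $r_{\rm B}$ enter in the combination
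\begin{equation}
R=\frac{8\pi^2a^2r_e}{m_r}\,\frac{a+\alpha^2\ab}{(1+\alpha)^2}+\frac{4\pi^2a\ab^2r_{\rm B}}{\mb}.
\label{R}
\end{equation}

\emph{Quasiparticle energy.---}%
Combining the two calculations gives our main result,
\begin{align}
E_2=\frac{n^2}{2}\Big[&L\ln(\kappa|a|)+L_{\rm B}\ln\frac{\ab}{|a|}+D+R\nn\\
&+\frac1\mb\sum_{j=1}^4Q_j(\alpha)\,a^j\ab^{4-j}\Big].
\label{main}
\end{align}
With $\cos\varphi=1/(1+\alpha)$ and
\begin{equation}
\pi B_0=(1+\alpha)(\pi-2\varphi)-2\sin\varphi,
\end{equation}
the coefficients of the logarithms are
\begin{align}
L&=\frac{16\pi a^2}{m_r}\big[\pi B_0(a+\ab)^2+8\varphi\,\ab(a+\ab)\nn\\
&\hspace{3.9cm}-4\ab^2\sin\varphi\big],\label{L}\\
L_{\rm B}&=\frac{16\pi a^2\ab}{m_r}\big[\pi B_0(a+\ab)+4\varphi\,\ab\big].
\end{align}
The $Q_j$ depend only on the mass ratio. The first is
\begin{equation}
Q_1=-8\pi^2(1+1/\alpha)^2(\varphi-\sin\varphi)\sin\varphi,
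\label{Q1}
\end{equation}
and the others are given by the convergent integrals in Eq.~\eqref{Qgen}. If the potentials support two-body bound states, $D$ is complex and Eq.~\eqref{main} describes the metastable polaron.

Reference~\cite{CLB} writes the third order term as $E_1B(\alpha)(a/\xi)^2\ln(a^*/\xi)$, with $a^*$ a microscopic length, and obtains $B=B_0$. The $a^3\ab$ part of Eq.~\eqref{L} instead gives
\begin{equation}
B(\alpha)=B_0(\alpha)+\frac4\pi\arccos\frac1{1+\alpha}.
\label{B}
\end{equation}
The new term comes from a boson that is first excited by the impurity and then collides with a condensate atom. This cubic vertex is absent from the Bogoliubov Hamiltonian, but it contributes at the same order as the diagrams that were kept. For equal masses it changes $B$ from $0.115$ to $1.449$, and for $\alpha\to\infty$ from $0$ to $2$.

There are three independent checks of Eq.~\eqref{L}. First, for $\alpha=1$ and $a=\ab$ the impurity is equivalent to one more boson, and $L=192\pi w\ab^4/\mb$ with $w=4\pi/3-\sqrt3$. This reproduces Wu's term in the chemical potential. Second, $L$ equals $16\pi$ times the coefficient $J^{(s)}$ of the logarithm in the three-body wave function of Ref.~\cite{WT}. Third, the heavy limit of Eq.~\eqref{B} follows from Gross-Pitaevskii theory. At distances $|a|\ll r\ll\xi$ the density is $n(1-a/r)^2$, so the energy $\frac12\gb\int(\rho-n)^2$ contains $-2\gb n^2a^3\int d^3r/r^3$. This is precisely $B=2$. The $a^4$ part of $L$ also has the mass dependence found in Ref.~\cite{LT}, although our normalizations differ~\cite{Note}.

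\emph{Equal masses and heavy impurity.---}%
For $\alpha=1$, Eqs.~\eqref{Xa}--\eqref{Xc} simplify to
\begin{equation}
X_a+X_b+X_c=\lambda^2\Big[\partial_n\E_2+2(\lambda-1)\frac{\E_2}n+(\lambda-1)^2e_4\Big],
\label{equal}
\end{equation}
where $\lambda=a/\ab$. The integral $e_4$ is the only one that does not already occur for the pure gas, and we evaluate it in closed form. Tan's equation of state~\cite{Tan} then fixes the remaining coefficients. For $\alpha\to\infty$ all integrals can be done, and
\begin{align}
Q_2&=16\pi\Big[10+\frac{11\pi}2-\frac{5\pi^2}4+\frac{32}3\Cat-(\pi-2)\ln2\nn\\
&\hspace{1.3cm}-4\sqrt3\ln(2+\sqrt3)\Big],\label{Q2inf}\\
Q_3&=16\pi^2\Big[6+4\ln3-2\ln2-\frac{3\pi}2\Big],\label{Q3inf}
\end{align}
where $\Cat$ is Catalan's constant. Table~\ref{tab} lists the values. In both cases $Q_2$ and $Q_3$ are larger than the corresponding coefficients in $\mb L$. The constant is thus comparable to the logarithm unless $\xi$ exceeds the scattering lengths by orders of magnitude.

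\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & $B$ & $Q_1$ & $Q_2$ & $Q_3$ & $Q_4$\\
\colrule
$\alpha=1$ & $2-\sqrt3/\pi$ & $-49.55$ & $835.4$ & $1058.3$ & $-32.31$\\
$\alpha\to\infty$ & $2$ & $-45.07$ & $743.8$ & $678.4$ & $0$
\end{tabular}
\end{ruledtabular}
\caption{Coefficients in Eqs.~\eqref{main} and \eqref{B}.}
\label{tab}
\end{table}

\emph{Next logarithm.---}%
The term of order $n^{5/2}\ln n$ follows from the renormalization group argument used for the pure gas~\cite{BN,BHH}. A contribution of order $n^{5/2}$ is not polynomial in $n$ and so has no overall divergence. Its logarithm comes from three-body subdiagrams. It is obtained by inserting the running three-body couplings, evaluated at the scale $\kappa$, into one-loop expressions.

The coupling $g_3$ runs as $L\ln(\kappa a^*)$, and to one loop it multiplies
\begin{equation}
\frac12\langle\rho(\bm X)^2\rangle=\frac{n^2}2\Big[1+4\int_k\psi_k+\frac1n\int_kS_k\Big],
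\end{equation}
with $\int_kS_k=\kappa^3/3\pi^2$. The three-boson coupling runs as $192\pi w\ab^4\ln(\kappa a^*)/\mb$. It shifts $\gb$ by $n$ times this amount in $E_{3/2}\propto\sqrt{\gb}$. Hence
\begin{align}
E_{5/2}=\Big\{&\frac{n^2L}{2}\Big[4A(\alpha)\frac a\xi+\frac{16\sqrt2}{3\pi}\frac\ab\xi\Big]\nn\\
&+24w\,n\ab^3E_{3/2}\Big\}\ln(\kappa a^*)+\mathcal O(n^{5/2}).
\end{align}
The polaron energy is thereby known up to an error of order $n^{5/2}$, with no logarithm.

\emph{Conclusion.---}%
We derived the complete $n^2$ term and the $n^{5/2}\ln n$ term of the Bose polaron energy. The logarithms are universal, and the third order one is considerably larger than was thought. The short-range physics enters only through $D+R$, which requires a three-body calculation of the kind now feasible for realistic atoms~\cite{Kersbergen}. Alternatively, one accurate value of the polaron energy determines $D+R$, after which Eq.~\eqref{main} predicts the energy at other low densities. We have not evaluated the integrals for $Q_2$, $Q_3$, and $Q_4$ at other mass ratios. We have also not considered the residue and the effective mass, whose third order terms should be reexamined with the cubic vertex included.

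\begin{thebibliography}{99}
\bibitem{Note} The prefactor that multiplies $\ln(\xi/a)$ here multiplies the logarithm of the particle number in Ref.~\cite{LT}, which is $2\ln(\xi/a)$ in their scaling. We have not traced this factor of two. Our normalization agrees with Refs.~\cite{Wu,Tan,WT}.
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We use $2\mb=1$ unless the masses are written explicitly. Integrals without a scale vanish, and power divergences are dropped, as dimensional regularization prescribes.

\section{Correlation functions of the bath}

We write $\rho=n+\sigma$ and $\Psi_{\rm B}=e^{U[\sigma]}$, and a prime denotes $\delta/\delta\sigma(\bm x)$. The Jacobian and ordering terms of the change to density and phase variables are scaleless. The energy density is therefore
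\begin{equation}
\E=\left\langle\rho(\nabla U')^2+\frac{(\nabla\sigma)^2}{4\rho}+\frac\gb2\rho^2\right\rangle ,
\end{equation}
where the average has weight $e^{2U}$. At fixed $\kappa$, the loop expansion is an expansion in $1/n$, with $\sigma\sim n^{1/2}$.

Let the second and third cumulants of $\sigma$ be $C_k=nS_k$ and $T=n\SSS\tau$. For now $S_k=1/K_k$ and $\tau$ are variational functions, and $\omega_k=k^2K_k$. Higher cumulants enter at three loops. Integration by parts gives $\langle U'(\bm x)\sigma(\bm y)\rangle=-\delta(\bm x-\bm y)/2$ and $\langle U'\sigma\sigma\rangle=0$. Hence
\begin{equation}
U'_{\k}=-\frac{K_k}{2n}\sigma_{\k}+\frac1{4n^2}\int_q\tau\,\sigma_{\q}\sigma_{\k-\q}+\cdots,
\end{equation}
where the second term is orthogonalized to constant and linear functions of $\sigma$. Wick's theorem yields
\begin{align}
n\langle(\nabla U')^2\rangle&=\frac14\int_kk^2K_k+\frac1{24n}\int_{pq}\SSS\tau^2W,&
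\langle\sigma(\nabla U')^2\rangle&=\frac1{4n}\int_{pq}\SSS\tau\,\p\!\cdot\!\q\,K_pK_q,\nn\\
\Big\langle\frac{(\nabla\sigma)^2}{4\rho}\Big\rangle&=\frac14\int_kk^2S_k+\frac1{4n}\int_{pq}\left[\SSS\tau\,\p\!\cdot\!\q+p^2S_pS_q\right],&
\frac\gb2\langle\sigma^2\rangle&=\frac{\kappa^2}4\int_kS_k .
\end{align}
The one-loop terms are minimized by $K_k^2=1+\kappa^2/k^2$. The two-loop terms are
\begin{equation}
n\E_2=\int_{pq}\SSS\Big[\frac{\tau^2W}{24}+\frac\tau{12}\sum_{\rm cyc}\p\!\cdot\!\q\,(K_pK_q+1)\Big]+\frac14\int_{pq}p^2S_pS_q .
\label{E2var}
\end{equation}
Momentum conservation gives $\sum_{\rm cyc}\p\cdot\q\,(K_pK_q+1)=N-W$, so the minimum is at $\tau=1-N/W$. Terms odd in one momentum integrate to zero, which gives $\int\SSS W=6\int p^2S_pS_q$ and $\int\SSS N=\frac12\int\Sigma s_ps_qs_k$. Equation~\eqref{E2var} then becomes Eq.~\eqref{bath}, which is a known form~\cite{BZ,Feenberg}, and it holds for arbitrary $K_k$. Finally, the second derivative of the one-loop terms with respect to $S_k$ is $k^2K_k^3/2$. The one-loop correction to the structure factor is therefore
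\begin{equation}
\delta S_k=\frac2{\omega_k}\frac{\delta\E_2}{\delta K_k}.
\label{dS}
\end{equation}

\section{Impurity energy at two loops}

Since $\Psi_{\rm B}$ is the exact, translation invariant ground state of the bath, the polaron energy without the $g_3$ term is the minimum over $F$ of
\begin{equation}
E[F]=\left\langle\int\rho(\nabla F')^2+\beta\Big(\int\rho\nabla F'\Big)^2+g\rho(0)\right\rangle_F .
\label{EF}
\end{equation}
The weight is $e^{2F}\Psi_{\rm B}^2$, and the second term is the recoil energy. Let $\bar\sigma=\langle\sigma\rangle_F$ and $\delta\sigma=\sigma-\bar\sigma$. We take
\begin{equation}
F=\int_kh_k\sigma_{\k}+\frac12\int_{pq}f_{\p\q}\,\delta\sigma_{\p}\delta\sigma_{\q}.
\end{equation}
At fixed $\kappa$ we have $g,h\sim n^{-1}$ and $f\sim n^{-2}$, and we need $E$ through $n^{-2}$. A normal ordered cubic term in $F$ is of order $n^{-3/2}$ and first changes $E$ at order $n^{-3}$. The cumulant expansion gives
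\begin{equation}
\bar\sigma_k=2C_kh_k+\int_qT\,(f_{\p\q}+2h_ph_q),\qquad
\langle\delta\sigma_{\p}\delta\sigma_{\q}\rangle_F=(2\pi)^d\delta(\p+\q)C_p+2Th_k+2C_pC_qf_{\p\q}.
\end{equation}
The three averages in Eq.~\eqref{EF} are then $\langle\rho(0)\rangle_F=n+\int_k\bar\sigma_k$ and
\begin{align}
\Big\langle\int\rho(\nabla F')^2\Big\rangle_F&=n\!\int_k\!k^2h_k^2+\int_{pq}\!\Big[-2\p\!\cdot\!\q\,C_kh_ph_qh_k-fh_k(\p\!\cdot\!\k\,C_q+\q\!\cdot\!\k\,C_p)+\frac{f^2}2C_pC_q(\omega_p+\omega_q)\Big],\nn\\
\Big\langle\Big(\int\rho\nabla F'\Big)^2\Big\rangle_F&=\int_k\!k^2C_kh_k^2+\int_{pq}\!\Big[2\p\!\cdot\!\q\,h_ph_q(C_pC_qf-Th_k)+k^2h_kTf+\frac{f^2}2k^2C_pC_q\Big].
\end{align}

The one-loop part is $n\int_k[k^2(1+\beta S_k)h_k^2+2gS_kh_k]$. Its minimum is at $h_k=-g/(\omega_k+\beta k^2)$ and gives Eq.~\eqref{E32}. By stationarity, corrections to $h_k$ do not contribute at two loops. The correction to $S_k$ contributes $-n\int_k\delta S_k\,h_k^2(2\omega_k+\beta k^2)$, which is $X_a$ by Eq.~\eqref{dS}.

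After eliminating $g$ in favor of $h_k$ and symmetrizing, the two-loop terms without $f$ are
\begin{equation}
-\frac13\int_{pq}h_ph_qh_k\Big[2\sum_{\rm cyc}\p\!\cdot\!\q\,C_k+2TW+\beta\Sigma T\Big].
\end{equation}
The equation for $\tau$ shows that the first two terms in the bracket sum to $n\SSS\Sigma$, which gives $X_b$. The terms containing $f$ are
\begin{equation}
\int_{pq}S_pS_q\Big[\frac{n^2}2\Delta f^2-nf\left(h_kM-2\beta n\,\p\!\cdot\!\q\,h_ph_q\right)\Big],
\end{equation}
where we used $M=\p\cdot\k\,K_p+\q\cdot\k\,K_q+k^2\tau$. Their minimum is $X_c$.

\section{Three-body problem and the hypervolume}

We follow the method and notation of Refs.~\cite{Tan,WT}, keeping $d$ general in the divergent part. The bosons are labeled $1,2$ and the impurity $3$, with momenta $(\k_1,\k_2,\k_3)=(\p,\q,\k)$. Pair $i$ is the pair that does not contain particle $i$. It has scattering length $a_i$, reduced mass $\mu_i$, and coupling $g_i=2\pi a_i/\mu_i$, so that $a_1=a_2=a$ and $a_3=\ab$. For any permutation $(i,j,l)$, the kinetic energy is
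\begin{equation}
G_0^{-1}=\frac{(\k_j+\eta\k_i)^2+\epsilon_i^2k_i^2}{2\mu_i},\qquad\eta=\frac{\mu_i}{m_l},\qquad\eta^2+\epsilon_i^2=\frac{\mu_i}{\mu_j}.
\end{equation}
We define $\sin\vartheta_l=\sqrt{\mu_i\mu_j}/m_l$. Then $\vartheta_1=\vartheta_2=\varphi/2$, $\vartheta_3=\pi/2-\varphi$, $\epsilon_1=\epsilon_2=\sin\varphi$, and $\epsilon_3=\frac12(1+\beta)\sin\varphi$. The three-dimensional integrals follow from
\begin{equation}
\M(s)=\int_q\frac{q^{s-2}}{q^2+2\nu\sin\vartheta\;\q\cdot\bm e+\nu^2}=\frac{\nu^{s-1}\sin s\vartheta}{4\pi s\sin\vartheta\cos(\pi s/2)},\qquad|\bm e|=1.
\label{Mellin}
\end{equation}

The zero energy wave function is $\Phi=(2\pi)^{2d}\delta(\p)\delta(\q)-G_0[g_3+\sum_i\Gamma_i(\k_i)]$, where $\Gamma_i=g_i\int_{k_j}\Phi$ at fixed $\k_i$. Iteration gives $\Gamma_i=g_i(2\pi)^d\delta(\k_i)-\gamma_i+\Gamma_i^{(3)}+\Gamma_i^{(4)}+\cdots$, with
\begin{equation}
\gamma_i=\frac{c_i}{k_i^2},\qquad c_i=\frac{8\pi^2a_i(a_j+a_l)}{\mu_i},\qquad
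\Gamma^{(3)}_i=g_i\int_{k_j}G_0\gamma\ \overset{d=3}{=}\ \frac{8\pi^2a_iw_i}{\mu_ik_i}.
\end{equation}
Here $\gamma=\sum_i\gamma_i$, and the values $\M(0)$ and $\M(2)$ give
\begin{equation}
w_1=w_2=a\Big[\frac\pi2B_0(a+\ab)+2\varphi\,\ab\Big],\qquad w_3=(1+\beta)\,a\big[\varphi(a+\ab)-\ab\sin\varphi\big].
\end{equation}

The next term is $\Gamma_i^{(4)}=-g_i\sum_j\int G_0\Gamma_j^{(3)}$. For $j=i$ we use $\int G_0=-\mu_i\epsilon_ik_i/2\pi$. For $j\ne i$ we split the integral at $k_j=\Lambda\gg k_i$. Above $\Lambda$ we have $G_0\to2\mu_i/k_j^2$, and these pieces sum to $-Z$, where
\begin{equation}
Z=\sum_j\int_{k_j>\Lambda}\gamma_jG_0\gamma
\end{equation}
is a two-loop integral in $d$ dimensions. Below $\Lambda$ we can set $d=3$, and Eq.~\eqref{Mellin} near $s=1$ gives
\begin{equation}
\int_{k_j<\Lambda}\frac{G_0}{k_j}=\frac{\mu_i}{\pi^2}\Big[\ln\frac\Lambda{k_i}+1-\vartheta_l\cot\vartheta_l-\frac12\ln\frac{\mu_i}{\mu_j}\Big].
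\end{equation}
Thus $\sum_i\Gamma_i^{(4)}=-Z+\sum_iL_i\ln(k_i/\Lambda)-Q_v$, with
\begin{equation}
L_i=16\pi a_i\sum_{j\ne i}\frac{a_jw_j}{\mu_j},\qquad
Q_v=16\pi\sum_j\frac{a_jw_j}{\mu_j}\Big\{\sum_{i\ne j}a_i\Big[1-\vartheta_l\cot\vartheta_l-\frac12\ln\frac{\mu_i}{\mu_j}\Big]-\frac\pi2\epsilon_ja_j\Big\}.
\label{Qv}
\end{equation}
In the notation of the main text, $L=\sum_iL_i$ and $L_{\rm B}=L_3$. For identical particles, $\Gamma_i^{(4)}$ reproduces the constant $14\pi/\sqrt3-16$ in Eq.~(35) of Ref.~\cite{Tan}.

The effective ranges $r_i$ contribute to $\Phi$ at the same order. They multiply the pair vertex by $1+a_ir_i(p_{\rm in}^2+p_{\rm out}^2)/4$, where $p_{\rm in}$ and $p_{\rm out}$ are relative momenta. Consider the process in which pair $j$ scatters first and pair $i$ second. The first vertex has $p_{\rm in}=0$ and $p_{\rm out}=k_i$. The second has $p_{\rm in}=\eta k_i$ and $p_{\rm out}^2=2\mu_iG_0^{-1}-\epsilon_i^2k_i^2$. The part with $G_0^{-1}$ cancels the final propagator and vanishes for separated particles. The rest adds to $\sum_i\Gamma_i$ the constant
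\begin{equation}
-\sum_{i\ne j}\pi a_jg_i\big[a_jr_j+a_ir_i(\eta^2-\epsilon_i^2)\big]=-\sum_{i\ne j}\frac{4\pi^2a_i^2r_ia_j\mu_i}{m_l^2}=-R,
\end{equation}
which is Eq.~\eqref{R}. A $p$-wave vertex gives only a term odd in the outgoing relative momentum, which is not part of $D$.

The hypervolume is defined by the remaining terms of degree $-2$ in the momenta,
\begin{equation}
\Phi\supset-G_0\Big[D+\sum_iL_i\ln(k_i|a_i|)\Big].
\label{Ddef}
\end{equation}
The Fourier transform of Eq.~\eqref{Ddef} is the $s$-wave term of order $(\text{hyperradius})^{-4}$ in Ref.~\cite{WT}. Comparing with the expressions above gives the matching condition
\begin{equation}
g_3=D+R+Z+\sum_iL_i\ln(\Lambda|a_i|)+Q_v .
\label{match}
\end{equation}

\section{Cancellation of the divergence and the coefficients $Q_j(\alpha)$}

We first remove the linear subdivergences from $X_a$ and $X_b$. Define $v_k=\psi_k^2(2+\beta S_k)=2g\,\partial\psi_k/\partial\kappa^2$. Then $\int_kv_k=E_{3/2}/n\kappa^2$ and $\int_ks_k=-\kappa^3/3\pi^2$. Separating off two products of one-loop integrals gives
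\begin{equation}
X_a+X_b+X_c=X_0+\int_{pq}I,\qquad X_0=\frac{E_{3/2}^2}{E_1}+\frac{\kappa^3E_{3/2}}{12\pi^2n},
\end{equation}
where
\begin{align}
I={}&-n\big[(1+\beta)k^2\psi_k+g\big]\psi_p\psi_q+\frac{n\beta\Sigma N}{3W}\psi_p\psi_q\psi_k-\frac{v_k}4\big[k^2s_ps_q+(2p^2s_p-\kappa^2)s_q\big]\nn\\
&+\frac{v_kK_k^2}4\frac{\partial}{\partial K_k}\frac{\SSS N^2}W-\frac{S_pS_q}{2\Delta}\left(h_kM-2\beta n\,\p\!\cdot\!\q\,h_ph_q\right)^2.
\label{I}
\end{align}
When one momentum is fixed, $I$ decays at least as the inverse fourth power of the other two. Only the overall divergence remains.

Let $\hat a_i=4\pi a_i$. At large momenta, $h_k\to-\hat a/k^2$ and $x_k\to2n\hat a_{\rm B}/k^2$, and the terms containing $N$ are subleading. Using $\k_i\cdot\k_j/m_l=G_0^{-1}-k_i^2/2\mu_j-k_j^2/2\mu_i$ in the last term, we obtain
\begin{equation}
I\to-\frac{n^2}2\Big[G_0\Big(\gamma-\frac\Pi{G_0}\Big)^2+\frac{2(2+\beta)\hat a^2\hat a_{\rm B}(2\hat a+\hat a_{\rm B})}{p^2q^2k^2}\Big],\qquad
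\Pi=\sum_{i<j}\frac{\hat a_i\hat a_j}{k_i^2k_j^2}.
\end{equation}
On expanding $-2\gamma\Pi+\Pi^2/G_0$, the terms proportional to $1/p^2q^2k^2$ cancel exactly. Therefore $I\to-\frac12n^2(\gamma G_0\gamma+\mathcal F)$, where each term of $\mathcal F$ has only two of the momenta in its denominator. The term $\gamma G_0\gamma$ has the same pole as $Z$, so the divergence cancels against Eq.~\eqref{match}. Two finite pieces are left.

The first comes from $\mathcal F$. At fixed $k$, its only terms that are not scaleless are
\begin{equation}
-\big[(1+2\beta)\hat a^4+2\hat a^3\hat a_{\rm B}\big]\Big(\frac1{p^4q^2}+\frac1{p^2q^4}\Big)+\frac{\beta\hat a^4k^2}{p^4q^4}.
\end{equation}
Near $d=3$ we have $\int_q1/p^4q^2=(3-d)/8k^3$ and $\int_qk^2/p^4q^4=3(3-d)/8k^3$. The integral over $k>\Lambda$ supplies the pole $1/[4\pi^2(3-d)]$. Hence $\int_{k>\Lambda}\mathcal F=-8\pi^2[(2+\beta)a^4+4a^3\ab]$.

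The second piece arises because the terms of $Z$ are cut off on different momenta. For a function $\mathcal T$ of degree $-6$, integrating over the overall scale gives
\begin{equation}
\int_{p>\Lambda}\mathcal T-\int_{k>\Lambda}\mathcal T=\frac1{2\pi^2}\int_q\mathcal T\ln p\,\Big|_{k=1}.
\label{shift}
\end{equation}
It follows that
\begin{equation}
Y\equiv Z-\int_{k>\Lambda}\gamma G_0\gamma=\frac1{\pi^2}\Big[\frac{c_1^2}2\M'(-2)+\frac{c_1c_3}2\M'(0)+c_1^2\int_q\frac{G_0\ln p}{p^2q^2}\Big|_{k=1}\Big],
\label{Y}
\end{equation}
where $\M$ is evaluated at $\nu^2=(1+\beta)/2$ and $\vartheta=\varphi/2$.

Adding all contributions gives Eq.~\eqref{main}, with
\begin{equation}
Q\equiv2\sum_jQ_j\,a^j\ab^{4-j}=Q_v+Y+8\pi^2\big[(2+\beta)a^4+4a^3\ab\big]+\frac{2X_0}{n^2}+\lim_{\Lambda\to\infty}\Big[\frac2{n^2}\int_{k<\Lambda}I+L\ln\frac\Lambda\kappa\Big].
\label{Qgen}
\end{equation}
The factor $2$ on the left is $1/\mb$. Everything on the right is evaluated at $d=3$, where $\int_{pq}=(8\pi^4)^{-1}\int pqk\,dp\,dq\,dk$ over all triangles with sides $p,q,k$. Rescaling the momenta by $\kappa$ shows that $Q$ is independent of $n$. Only $Q_v$ has a term linear in $a$, and this gives Eq.~\eqref{Q1}.

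\section{Coefficients for $\alpha=1$}

For $\beta=1$ we have $h_k=-\lambda x_k/2n$. With $\chi=\p\cdot\q\,x_px_q$, we also have $x_kM=N\Delta/W-\chi$. Therefore $X_a\propto\lambda^2$ and
\begin{equation}
X_b=\frac{\lambda^3}{24n^2}\int_{pq}\Sigma s_ps_qs_k\Big(2-\frac NW\Big),\qquad
X_c=-\frac{\lambda^2}{8n^2}\int_{pq}\frac{S_pS_q}\Delta\Big[\frac{N\Delta}W+(\lambda-1)\chi\Big]^2.
\end{equation}
We expand $(X_a+X_b+X_c)/\lambda^2$ in $\lambda-1$. The quadratic term is $e_4=-\int_{pq}S_pS_q\chi^2/(8n^2\Delta)$. The linear term is $2\E_2/n$, as follows from $\sum_{\rm cyc}\chi K_k=N-\frac12\Sigma x_px_qx_k$.

The constant term must be $\partial_n\E_2$, since the impurity is then one more boson. We can verify this directly. At $\lambda=1$, $\partial_nK_k+2nh_k^2(2+S_k)=x_kK_k/n$, so that $\partial_n\E_2-X_a=(\mathcal D-1)\E_2/n$, where $\mathcal D$ is the variation $\delta K=xK$. It acts as
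\begin{equation}
\mathcal Ds_k=s_k,\quad\mathcal DS_k=-x_kS_k,\quad\mathcal DW=\sum_{\rm cyc}k^2x_kK_k,\quad\mathcal DN=(K_p+K_q+K_k-1)N+\tfrac12\Sigma x_px_qx_k .
\end{equation}
Inserting these relations gives $(\mathcal D-1)\E_2/n=X_b+X_c$. This establishes Eq.~\eqref{equal} and checks Eqs.~\eqref{Xa}--\eqref{Xc}.

\subsection{Sum rules}

The energy density of the pure gas is~\cite{Tan}
\begin{equation}
\E=\frac{2\pi\ab n^2}\mb\Big\{1+\frac{128}{15\sqrt\pi}\sqrt{n\ab^3}+n\ab^3\Big[8w\ln(n\ab^3)+\frac{\mb D}{12\pi\ab^4}+\frac{\pi r_{\rm B}}\ab+C^E\Big]+\cdots\Big\},
\end{equation}
where $D$ now refers to three bosons and $C^E\simeq118.499$. The effective range term agrees with Eq.~\eqref{R}. We set aside the part $D+R+\sum_iL_i\ln|a_i|$ of the three-body coupling. What remains of the $n^3$ term and of $E_2$ is
\begin{equation}
\tilde\E=\frac{n^3\ab^4}{6\mb}(192\pi w\ln\kappa+Q_{\rm B}),\qquad\tilde E=\frac{n^2}2(L\ln\kappa+Q),
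\end{equation}
with $Q_{\rm B}=12\pi C^E-96\pi w\ln16\pi\simeq1564.8$. At $\lambda=1$ these satisfy
\begin{equation}
\tilde E=\partial_n\tilde\E,\qquad a\,\partial_a\tilde E=\frac2n\,\ab\,\partial_{\ab}\tilde\E .
\end{equation}
For the loop terms this follows from Eq.~\eqref{equal}, since $n\E_2$ depends only on $\kappa$. For the counterterm $Z+L\ln\Lambda+Q_v$ it holds because this is a symmetric quartic form in $a_1,a_2,a_3$. The two relations give $\sum_jQ_j=Q_{\rm B}+32\pi w$ and $\sum_jjQ_j=\frac83Q_{\rm B}+64\pi w$. Hence
\begin{equation}
Q_2=\tfrac13Q_{\rm B}+32\pi w-2Q_1+Q_4,\qquad Q_3=\tfrac23Q_{\rm B}+Q_1-2Q_4 .
\label{Q23}
\end{equation}
Here $Q_1=-8\sqrt3\pi^2w_0$ with $w_0=2\pi/3-\sqrt3$. It remains to find $Q_4$.

\subsection{The fourth order integral}

We set $\kappa=1$, $p=\sinh\theta_p$, and $q=\sinh\theta_q$, and define $y=e^{-\theta_p-\theta_q}$, $u=e^{-|\theta_p-\theta_q|}$, and $t=u+1/u$. Then $\Delta=t/2y-1+2\p\cdot\q$ and $2pq=(1-ty+y^2)/2y$. The angular integral gives $\lambda^4e_4=-128n^2a^4\mathcal I$, where
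\begin{equation}
\mathcal I=\int_0^1\frac{du}u\int_{y_0}^u\frac{dy}y\Big[\Big(\frac t2-y\Big)^2\ln\frac{(1-y)(t+1-y)}{(1+y)(t-1-y)}-\Big(\frac t2-y\Big)(1-ty+y^2)\Big]=\frac{\pi w_0}8\ln\frac1{y_0}+\mathcal I_0 .
\label{calI}
\end{equation}
The cutoff $p<\Lambda$ is equivalent to $y_0=1/4\Lambda^2$, because the integrand is even in $\theta_p-\theta_q$.

Let $\mathcal G(u)$ be the integral of the logarithm in Eq.~\eqref{calI} with measure $dy/y$, omitting the term proportional to $\ln y_0$. The logarithm vanishes at $y=u$, and so
\begin{equation}
d\mathcal G=\sum_\pm\pm m_\pm\,d\ln(t\pm1),\qquad m_\pm=\ln\frac{u^2(t\pm1)}{1\pm u},\qquad\mathcal G(0)=0 .
\end{equation}
The other $y$ integrals are elementary. Integrating the terms $u^{\pm2}\mathcal G$ by parts, we find
\begin{align}
\mathcal I_0={}&\frac12\int_0^1\frac{du}u\mathcal G-\frac38\sum_\pm\int_0^1\frac{du}u\frac{m_\pm}{t\pm1}\nn\\
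&+\int_0^1\frac{du}u\Big[\frac{5t^2-7}4\operatorname{artanh}u^3+\operatorname{artanh}u+\frac t8\ln\frac{(1-u^6)(1-u^2)^6}{u^2}+\frac1{2u}-\frac{3u}4+\frac{u^3}{12}\Big].
\end{align}
The power divergence of the last integral cancels the boundary term. Expanding in $u$ and summing gives $7\sqrt3\pi/16+5\pi^2/32-107/36$ for this integral.

In the other two, we combine the signs into the range $-1<u<1$ and put $u=(\sqrt3\tan\phi-1)/2$, with $-\pi/6<\phi<\pi/3$. In terms of $l_j=\ln|2\sin[\phi+(2j-3)\pi/6]|$,
\begin{equation}
\ln|u|=l_1-l_3,\qquad\ln|t+1|=\ln3-l_1-l_3,\qquad m\equiv m_+=\ln3+l_1-l_2-2l_3 .
\end{equation}
The sum over signs is $(2/\sqrt3)\int m\,d\phi=(\pi\ln3-5\,\Cl)/\sqrt3$, where $\Cl=\sum_{j\ge1}\sin(j\pi/3)/j^2\simeq1.014942$.

The first integral is $\int\mathcal G\,du/u=\int(l_1-l_3)\,m\,d(l_1+l_3)$. The part $\frac32(l_1-l_3)$ of $m$ contributes $-14\zeta(3)/3$, again by expanding in $u$. The rest is symmetric under $u\to1/u$ and equals half of the principal value integral over a full period of $\phi$. Shifts by $\pi/3$ and reflections permute the $l_j$, which reduces it to $\ln3\oint l_1\,dl_3+\oint l_1^2\,dl_2$. Fourier series give $\oint l_1\,dl_3=\pi^2/6$ and $\oint l_1^2\,dl_2=2\pi\,\Cl/3-(\pi^2/6)\ln3$. Altogether,
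\begin{equation}
\mathcal I_0=\frac\pi3\Cl-\frac73\zeta(3)+\frac{\sqrt3}8(5\,\Cl-\pi\ln3)+\frac{7\sqrt3\pi}{16}+\frac{5\pi^2}{32}-\frac{107}{36}\simeq-0.43998 .
\end{equation}

We finally add the counterterm, now with the cutoff on $p$. At order $a^4$ we have $\gamma_3=0$, and $\mathcal F$ is scaleless at fixed $p$. Equation~\eqref{shift}, with $\nu=1$ and $\vartheta=\pi/6$ in $\M$, gives $Z-\int_{p>\Lambda}\gamma G_0\gamma=c_1^2\M'(-2)/4\pi^2=-16\pi(\sqrt3-\pi/3)a^4$. Equation~\eqref{Qv} gives $Q_v=64\pi w_0(1-5\sqrt3\pi/12)a^4$. Therefore
\begin{equation}
Q_4=-128\,\mathcal I_0+32\pi w_0\Big(1-\ln2-\frac{5\sqrt3\pi}{12}\Big)-8\sqrt3\pi+\frac{8\pi^2}3\simeq-32.31 .
\end{equation}
Together with Eq.~\eqref{Q23}, this gives the first row of Table~\ref{tab}.

\section{Coefficients for $\alpha\to\infty$}

We set $\beta=0$ and $\kappa=1$, so that $\psi_k=-g/\varrho_k$ with $\varrho_k=k^2+1$. The vacuum terms in Eq.~\eqref{Qgen} become
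\begin{align}
Q_v&=32\pi^2\Big(2-\ln2-\frac{3\pi}2\Big)a^3\ab+32\pi\Big(5\pi-\frac{5\pi^2}4-4+2\ln2\Big)a^2\ab^2-8\pi^2(\pi-2)a\ab^3,\nn\\
Y+16\pi^2(a^4+2a^3\ab)&=-16\pi^2a^2\ab^2-32\pi^2\ln2\;a^2\ab(a+\ab).
\label{vac}
\end{align}
For $Y$ we used $G_0(\gamma_1+\gamma_2)=c_1/p^2q^2$ and $\int_q\ln p/p^4q^2=-1/16$ at $k=1$. There is no loop term of order $a^4$, so $Q_4=0$. At order $a^3$, with the cutoff $k<\Lambda$,
\begin{equation}
X_b=ng^3\Big[\Big(\int_k\frac1{\varrho_k}\Big)^2-\int_{pq}\frac1{\varrho_p\varrho_q\varrho_k}\Big]=64\pi^2n^2a^3\ab\Big(1-\ln\frac\Lambda3\Big).
\end{equation}
Adding Eq.~\eqref{vac} gives Eq.~\eqref{Q3inf}.

At order $a^2$ the denominator $W$ drops out. Let $e=\omega_p+\omega_q$ and $V_0=\p\cdot\q\,(K_pK_q+1)-k^2$. The equation for $\tau$ gives $M=-S_k(V_0+\tau e)$. We calculate $X_a$ by differentiating Eq.~\eqref{E2var} at fixed $\tau$, which is allowed by stationarity. All terms containing $\tau$ then cancel against $X_c$, and
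\begin{equation}
X_a+X_c=-\int_{pq}\psi_k^2\Big[\frac{S_pS_qV_0^2}{2e}-(k^2+q^2)S_q\Big]=-\int_{pq}\psi_k^2\Big[\frac{S_pS_qV^2}{2e}-\frac{k^2}4(K_q+S_q)\Big].
\end{equation}
In the second step we wrote $V_0=V-e(K_p+K_q)/2$ with $V=1+k^2(K_pK_q-1)/2$, and integrated the terms without the denominator $e$ over angles. Using $\int_q(K_q+S_q)=1/6\pi^2$ and $\int_kk^2/\varrho_k^2=-3/8\pi$, we obtain
\begin{equation}
X_a+X_c=-16n^2a^2\ab^2(\mathcal J+4\pi),\qquad\mathcal J=128\pi^4\int_{pq}\frac{S_pS_qV^2}{e\,\varrho_k^2}.
\label{XaXc}
\end{equation}
The large momentum limit of this integrand is exactly the $a^2\ab^2$ part of $\gamma G_0\gamma$, so Eq.~\eqref{vac} still applies.

We now define $\delta=\theta_p-\theta_q$, $z=\cosh\delta$, and $y=z/\cosh(\theta_p+\theta_q)$. If $c$ is the cosine of the angle between $\p$ and $\q$, then $\varrho_k=z[z+c(1-y)]/y$. The $c$ integral gives
\begin{equation}
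\mathcal J=\int_{-\infty}^\infty\!d\delta\int_{y_0}^1\frac{dy}y\,\frac{2z}{z^2-y^2}\Big[z^2(1-y)+z(1-2y)\ln\frac{z+1-y}{z-1+y}+\frac{(1-y)(1-2y)^2}{z^2-(1-y)^2}\Big],
\end{equation}
where we provisionally cut off at $y_0=1/4\Lambda^2$. The $\delta$ integrals follow from $\int d\delta\,z/(z^2-y^2)=\pi/\sqrt{1-y^2}$. In the second term, we write the logarithm as $\int_0^{1-y}2z\,dy'/(z^2-y'^2)$, integrate over $\delta$, and interchange $y$ and $y'$ in one of the two resulting terms. The three terms are
\begin{align}
2\pi\int_0^1dy\,\frac{y(1-y)}{\sqrt{1-y^2}}&=2\pi-\frac{\pi^2}2,\nn\\
4\pi\int_0^1\frac{dy}{\sqrt{1-y^2}}\Big[\ln\frac{y(1-y)}{y_0}+(2y-1)\ln|2y-1|\Big]&=4\pi\Big[\pi\ln\Lambda-\frac23\Cat+\sqrt3\ln(2+\sqrt3)-2-\frac\pi2\Big],\nn\\
2\pi\int_{y_0}^1dy\,\frac{(1-y)(1-2y)}y\Big[\frac1{\sqrt{y(2-y)}}-\frac1{\sqrt{1-y^2}}\Big]&=2\pi\big[\pi-5-\ln(8\Lambda^2)\big].
\end{align}

The required cutoff $k<\Lambda$ corresponds to $y>4z(z+c)y_0$. We must therefore subtract
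\begin{equation}
\int d\delta\int_{-1}^1\frac{dc}z\Big(z+\frac1{z+c}\Big)^2\ln[4z(z+c)].
\end{equation}
With $\ell=\ln[(z+1)/(z-1)]$, the three terms of the square give
\begin{gather}
\int d\delta\,z\big[2\ln4z+z\ell+\ln(z^2-1)-2\big]=2\pi+\frac{\pi^2}2,\qquad2\int d\delta\,\ell\,\ln|2\sinh2\delta|=8\pi\Cat,\nn\\
\int d\delta\,\frac{2\ln4z+2+\ln(z^2-1)-z\ell}{z(z^2-1)}=-6\pi\ln2 .
\end{gather}
The result is
\begin{equation}
\mathcal J=4\pi(\pi-1)\ln\Lambda-18\pi-\pi^2-\frac{32\pi}3\Cat+4\sqrt3\pi\ln(2+\sqrt3).
\end{equation}
The coefficient of $\ln\Lambda$ agrees with Eq.~\eqref{L}. Inserting $\mathcal J$ into Eq.~\eqref{XaXc} and adding Eq.~\eqref{vac} gives Eq.~\eqref{Q2inf}.

\end{document}
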